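# The enclosure method in a bounded measurable medium: exact travel times, with and without a sign condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ikehata showed that one wave, observed for a finite time, detects a penetrable obstacle in an $L^\infty$ background and gives upper and lower bounds for its distance. We replace these bounds by an exact formula and find the optimal observation time. The background may be anisotropic and dissipative. The obstacle needs no regularity and no minimal jump, and its contrast needs a sign only near the first reflection points. For scalar contrasts with arbitrary changes of sign, we show that the travel time is still recovered for every amplitude of the contrast with at most one exception, and that the exception can occur. We also prove an exact formula for separated source and receiver.

## 1. Introduction

Let $\alpha u_{tt}=\Delta u$ in $\mathbb R^n$, $n\le3$, with $u(0)=0$ and $u_t(0)=f$. Suppose that $f$ is supported in a closed ball $\overline B$ and has a positive lower bound there. Let $\alpha=\alpha_0+h1_D$, where $\mu_-^2\le\alpha_0\le\mu_+^2$, $D$ is a bounded Lipschitz open set away from $\overline B$, and either $h\ge c>0$ or $h\le-c<0$ throughout $D$. For the indicator function $I$ defined in (3) below, Ikehata [1, Theorem 1.1] proved that if $T>2\mu_+\operatorname{dist}(D,B)$, then $e^{\tau T}I\to\mp\infty$ and
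$$
-\mu_+\operatorname{dist}(D,B)\le\liminf_{\tau\to\infty}\frac{\log|I|}{2\tau}\le\limsup_{\tau\to\infty}\frac{\log|I|}{2\tau}\le-\mu_-\operatorname{dist}(D,B).\tag{1}
$$

**Previous results.** To my knowledge, (1) is still the best result for a general rough wave speed; see the survey [4, §4.4.3]. Exact limits are known in the following special cases.

- Constant background speed [2], also with rough damping [1, Theorem 1.2], and one homogeneous wall in one dimension [1, Theorem 5.2].
- Two homogeneous half-spaces, for $u_{tt}=\operatorname{div}(A\nabla u)$ with a uniformly definite jump. This is due to Ikehata–Kawashita [5] and Ikehata–Kawashita–Kawashita [6]. Kawashita–Kawashita [7] reduced the regularity of the obstacle to a cone condition.
- Obstacles of opposite types in a homogeneous background, by Kawashita–Kawashita; see [8] and the work recalled there. Either the two types lie at different distances from the source, or they are $C^4$ cavities with nondegenerate reflection points and an explicit leading coefficient is nonzero.
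- Separated source and receiver, for a sound-soft obstacle in a homogeneous background [3].

**What is new.** Theorem 1 closes the gap in (1) for every $L^\infty$ background in every dimension, and gives the exact threshold for $T$. It contains Theorems 1.1, 1.2 and 5.2 of [1] and the limit formulas of [5, 6, 7]. Theorem 2 treats contrasts with no sign condition. Theorem 3 treats separated source and receiver in rough media. Section 9 gives examples showing sharpness. We do not treat impenetrable obstacles or Maxwell's equations.

**Borrowed ideas.** Lemma 3 is an Agmon estimate [9]. The first assertion of Lemma 5 is a resolvent form of Varadhan's asymptotics [10]. For heat kernels with measurable coefficients these asymptotics are due to Norris [11]. Our proof adapts the logarithm and weak compactness method of Ramírez [12] and Hino–Ramírez [13]. Step 2 of Section 5 is the usual monotonicity argument, as in [1].

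## 2. Setting and results

Let $n\ge1$. All functions on $\mathbb R^n$ are real, and supp denotes essential support. A *medium* is a triple $\mathfrak m=(\alpha,q,A)$ of measurable functions, with $A$ a symmetric matrix, such that for some $\Lambda\ge1$
$$
\Lambda^{-1}\le\alpha\le\Lambda,\qquad 0\le q\le\Lambda,\qquad \Lambda^{-1}\mathrm{Id}\le A\le\Lambda\,\mathrm{Id}\quad\text{a.e.}
$$
For $f\in L^2$, the problem
$$
\alpha u_{tt}+qu_t-\operatorname{div}(A\nabla u)=0,\qquad u(0)=0,\quad u_t(0)=f\tag{2}
$$
has a unique weak solution in $C([0,\infty);H^1)\cap C^1([0,\infty);L^2)$, and its energy is nonincreasing [14].

Call a locally Lipschitz function $\phi$ *admissible* for $\mathfrak m$ if $A\nabla\phi\cdot\nabla\phi\le\alpha$ a.e. The *travel time* is the intrinsic distance
$$
d_{\mathfrak m}(x,y)=\sup\{\phi(x)-\phi(y):\phi\text{ admissible}\}.
$$
For $n=1$ it equals $|\int_x^y\sqrt{\alpha/A}\,|$. For piecewise continuous media it is Fermat's least time (Section 8).

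Fix a background $\mathfrak m_0=(\alpha_0,q_0,A_0)$ and a perturbed medium
$$
\mathfrak m=(\alpha_0+h,\ q_0+k,\ A_0+a).
$$
The *obstacle* is the closed set $S=\operatorname{supp}(|h|+|k|+|a|)$, which may be unbounded. Fix $f\in L^2$ with $f\ge0$ and $f\ne0$, whose support $K$ is compact and disjoint from $S$. Put
$$
F=\alpha_0f=\alpha f,\qquad \rho=d_{\mathfrak m_0}(K,\cdot),\qquad \ell=\min_S\rho>0,\qquad \Gamma=S\cap\{\rho=\ell\},
$$
with $\ell=\infty$ if $S=\emptyset$. We call $\Gamma$ the set of first reflection points.

Let $u$ and $u_0$ solve (2) for $\mathfrak m$ and $\mathfrak m_0$. Let $v_0\in H^1$ solve $-\operatorname{div}(A_0\nabla v_0)+(\tau^2\alpha_0+\tau q_0)v_0=F$. For $g\in L^2$ define
$$
I^g(\tau,T)=\int g\Big(\int_0^Te^{-\tau t}u\,dt-v_0\Big)dx,\qquad I=I^F.\tag{3}
$$
Thus $I$ is the indicator function of [1]. Define also the echo and its arrival time:
$$
r^g(t)=\int g\,(u(t)-u_0(t))\,dx,\qquad t^g=\inf\{t\ge0:r^g(t)\ne0\}.
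$$

**Theorem 1 (exact formula and optimal time).**

(i) *For $0\le t\le2\ell$ we have $u(t)=u_0(t)$ a.e. on $K$. If $T\le2\ell$, then $e^{\tau T}I(\tau,T)\to0$ as $\tau\to\infty$.*

(ii) *Let $S\ne\emptyset$. Suppose there are $\sigma\in\{1,-1\}$ and $C_0\ge0$ such that, a.e. in some neighbourhood of $\Gamma$,*
$$
\sigma h\ge0,\qquad \sigma k\ge-C_0|h|,\qquad \sigma a(x)\text{ is zero or positive definite}.\tag{H}
$$
*Then $t^F=2\ell$. For every $T>2\ell$ we have $e^{\tau T}I(\tau,T)\to-\sigma\infty$ and*
$$
\lim_{\tau\to\infty}\frac1{2\tau}\log|I(\tau,T)|=-\ell .\tag{4}
$$

In the setting of (1) we have $\mu_-\operatorname{dist}(D,B)\le\ell\le\mu_+\operatorname{dist}(D,B)$, so (1) follows. By (i), no method using these data can detect the obstacle when $T\le2\ell$.

Next we drop (H). Let $h,k,b\in L^\infty$ be scalar functions and put $a=bA_0$. Define $S,\ell,\Gamma$ as above, with $S\neq\emptyset$ and $S\cap K=\emptyset$. Let $\Sigma$ be the set of $s\ne0$ for which $\mathfrak m_s=\mathfrak m_0+s(h,k,a)$ is a medium. Write $I_s$ for the indicator function of $\mathfrak m_s$.

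**Theorem 2 (no sign condition).** *Assume that $b=0$, or that $\operatorname{supp}(h-b\alpha_0)$ meets $\Gamma$. Let $T>2\ell$.*

(a) *For any two distinct $s,s'\in\Sigma$,*
$$\lim_{\tau\to\infty}\frac1{2\tau}\log\big(|I_s(\tau,T)|+|I_{s'}(\tau,T)|\big)=-\ell.$$

(b) *For every $s\in\Sigma$ with at most one exception, the echo time $t^F$ of $\mathfrak m_s$ is $2\ell$ and*
$$\limsup_{\tau\to\infty}\frac1{2\tau}\log|I_s(\tau,T)|=-\ell.$$

(c) *For every $s\in\Sigma$ outside a set of Hausdorff dimension zero, (4) holds for $I_s$ as $\tau\to\infty$ through the integers.*

*The exceptional sets do not depend on $T$.*

For the equations of [1] we have $b=0$, so Theorem 2 applies to every nonzero $L^\infty$ contrast supported away from $K$. For $b\ne0$, the hypothesis says that the wave speed is changed arbitrarily near a first reflection point. This is automatic if $h=k=0$.

**Theorem 3 (separated source and receiver).** *Let $S\ne\emptyset$ and $a=0$, and let (H) hold a.e. in $\mathbb R^n$. Let $g\in L^2$, with $g\ge0$ and $g\ne0$, have compact support $K'$. Let $d_*$ be the travel time for the coefficients $\min(\alpha,\alpha_0)$ and $A_0$, and put*
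$$
L=\min_{x\in S}\big(d_*(K,x)+d_*(x,K')\big).
$$
*Then $t^g=L$. For every $T>L$ we have $e^{\tau T}I^g\to-\sigma\infty$ and $\tau^{-1}\log|I^g|\to-L$.*

There is no condition on the position of $K'$. In particular, the obstacle may lie between source and receiver.

Replacing $v_0$ in (3) by $\int_0^Te^{-\tau t}u_0\,dt$ changes $I^g$ by $O(\tau^{-1}e^{-\tau T})$, which affects none of the theorems. So, as in [1, §5.1], one reference measurement can replace knowledge of the background outside $K$.

## 3. Preliminaries

We use one $\Lambda$ for all media under discussion and take $\tau\ge2$. Positive constants $c,C$ do not depend on $\tau$.

### The distance

Admissible functions are $\Lambda$-Lipschitz, and all $\Lambda^{-1}$-Lipschitz functions are admissible. Hence
$$\Lambda^{-1}|x-y|\le d_{\mathfrak m}(x,y)\le\Lambda|x-y|.$$
In particular, the minima defining $\ell$ and $L$ are attained. We shall use the fact that the gradients of two Lipschitz functions agree a.e. on the set where the functions agree.

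**Lemma 1.** *Let $\mathfrak m$ be a medium, $K$ a nonempty compact set, and $\rho=d_{\mathfrak m}(K,\cdot)$. Then $\rho$ is the largest admissible function that is $\le0$ on $K$. Moreover, $\nabla\rho\ne0$ a.e. outside $K$.*

*Proof.* The maximum and minimum of two admissible functions are admissible. So is a finite pointwise limit of admissible functions: the gradients converge weakly in $L^2_{\rm loc}$, and $\int\chi^2A\nabla\phi\cdot\nabla\phi$ is weakly lower semicontinuous for each $\chi\in C_c^\infty$.

By equicontinuity, the supremum or infimum of a family of admissible functions equals that of a countable subfamily. It is therefore admissible when finite. Thus $d_{\mathfrak m}(\cdot,y)$ and $\rho$ are admissible. If $\phi$ is admissible and $\phi\le0$ on $K$, then $\phi(x)\le d_{\mathfrak m}(x,y)$ for all $y\in K$, so $\phi\le\rho$.

Suppose $\rho$ is differentiable at $x_0\notin K$ with zero gradient. For small $\varepsilon$, the admissible function
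$$\psi(x)=\rho(x_0)+\Lambda^{-1}(\varepsilon/2-|x-x_0|)$$
is less than $\rho$ on $\partial B(x_0,\varepsilon)$. Replacing $\rho$ by $\max(\rho,\psi)$ in this ball contradicts maximality. ∎

### The Laplace transform

For a medium $\mathfrak m$, define on $H^1$
$$
Q(\phi,\psi)=\int A\nabla\phi\cdot\nabla\psi+(\tau^2\alpha+\tau q)\phi\psi,\qquad Q[\psi]=Q(\psi,\psi).
$$
Then $Q[\psi]$ lies between $\Lambda^{-1}$ and $2\Lambda$ times $\int|\nabla\psi|^2+\tau^2\psi^2$. So the forms of any two media satisfy
$$
\kappa Q'[\psi]\le Q[\psi]\le\kappa^{-1}Q'[\psi],\qquad\kappa=(2\Lambda^2)^{-1}.\tag{5}
$$
For $G\in L^2$, let $RG\in H^1$ be the solution of $Q(RG,\psi)=\int G\psi$ for all $\psi\in H^1$. Testing with the negative part of $RG$ shows that $G\ge0$ implies $RG\ge0$. Subscripts on $Q$ and $R$ indicate the medium.

The energy bound gives $\|u(t)\|_{H^1}\le C(1+t)$. Hence the Laplace transforms of $u$ and $u_0$ are $RF$ and $v_0=R_0F$. Put $J^g=\int g(RF-R_0F)$ and $J=J^F$. Then
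$$
J^g(\tau)=\int_0^\infty e^{-\tau t}r^g(t)\,dt,\qquad I^g(\tau,T)=J^g(\tau)+O(\tau^{-1}e^{-\tau T}).\tag{6}
$$

The next lemma is classical.

**Lemma 2.** $\limsup_{\tau\to\infty}\tau^{-1}\log|J^g(\tau)|=-t^g$.

*Proof.* The inequality $\le$ follows from (6). Conversely, suppose $J^g=O(e^{-\lambda\tau})$ with $\lambda>0$. The function
$$\Phi(\zeta)=\int_0^\lambda e^{\zeta(\lambda-t)}r^g(t)\,dt$$
is entire of exponential type. It is bounded on $\operatorname{Re}\zeta\le0$ and, by the assumption, on the positive real axis. The Phragmén–Lindelöf theorem in the two remaining quadrants shows that $\Phi$ is bounded, hence constant. Since $\Phi(\zeta)\to0$ as $\zeta\to-\infty$, we get $\Phi=0$. So $r^g=0$ on $[0,\lambda]$. ∎

### Upper bounds

**Lemma 3.** *Let $G\in L^2$ vanish outside a nonempty compact set $K$. Let $\rho=d_{\mathfrak m}(K,\cdot)$ and $v=RG$. Then*
$$
\int e^{2(\tau-1)\rho}\big(|\nabla v|^2+\tau^2v^2\big)\le C\|G\|_2^2 .
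$$

*Proof.* Let $\phi$ be bounded, Lipschitz and zero on $K$, and put $W=e^\phi v$. Testing with $e^{2\phi}v$ gives
$$
\int A\nabla W\cdot\nabla W+(\tau^2\alpha+\tau q-A\nabla\phi\cdot\nabla\phi)W^2=\int GW.\tag{7}
$$
Take $\phi=(\tau-1)\min(\rho,N)$. The coefficient of $W^2$ is then at least $\tau/\Lambda$. Thus $\tau\|W\|_2+\|\nabla W\|_2\le C\|G\|_2$. Now use $e^\phi\nabla v=\nabla W-W\nabla\phi$ and let $N\to\infty$. ∎

**Lemma 4.** *Let $\lambda>0$ and $\rho_i=d_{\mathfrak m_i}(K,\cdot)$. Suppose the media $\mathfrak m_1,\mathfrak m_2$ agree a.e. on $\{\rho_1<\lambda\}$. If $F,g\in L^2$ vanish outside $K$, then*
$$\int g(R_2F-R_1F)=O(e^{-2\lambda\tau}).$$

*Proof.* For any two media and any $F,g\in L^2$, symmetry of the forms gives
$$
\int g(R_2F-R_1F)=-(Q_2-Q_1)(R_1F,R_2g).\tag{8}
$$
The function $\min(\rho_1,\lambda)$ is admissible for $\mathfrak m_2$, so it is at most $\rho_2$. The integrand on the right of (8) therefore vanishes a.e. outside $\{\rho_1\ge\lambda,\ \rho_2\ge\lambda\}$. Apply Cauchy–Schwarz and Lemma 3. ∎

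## 4. The logarithm of the resolvent

**Lemma 5.** *Let $\mathfrak m$ be a medium. Let $G\in L^2$, with $G\ge0$ and $G\ne0$, have compact support $K$. Put $\rho=d_{\mathfrak m}(K,\cdot)$ and $v=RG$. Fix $N>0$ and set*
$$
z_\tau=-\frac1\tau\log(v+e^{-N\tau}),\qquad\theta_\tau=\frac{v}{v+e^{-N\tau}}\in[0,1].
$$
*As $\tau\to\infty$, $z_\tau\to\min(\rho,N)$ weakly in $H^1$ and strongly in $L^2$ on every ball. Moreover:*

(a) *$\theta_\tau\to1$ in measure on $\{\rho<N\}$. In particular, the measure of $\{\rho<N,\ v<e^{-N\tau}\}$ tends to zero.*

(b) *If $E\subset\{0<\rho<N\}$ has positive measure, then for large $\tau$*
$$\int_Ev^2\ge ce^{-2N\tau},\qquad\int_E|\nabla v|^2\ge ce^{-2N\tau}.$$

(c) *If $\beta\in L^\infty$ has compact support in $\{0<\rho<N\}$, then $\int\beta A\nabla z_\tau\cdot\nabla z_\tau\to\int\beta\alpha$.*

*Proof.* For $\chi\in C_c^\infty$, the function $\psi=\chi e^{\tau z_\tau}=\chi/(v+e^{-N\tau})$ lies in $H^1$. We have
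$$
\nabla v=-\tau e^{-\tau z_\tau}\nabla z_\tau,\qquad\nabla\psi=e^{\tau z_\tau}(\nabla\chi+\tau\chi\nabla z_\tau),\qquad v\psi=\chi\theta_\tau.\tag{9}
$$
Testing the equation for $v$ with $\psi$ gives
$$
\int\chi A\nabla z_\tau\cdot\nabla z_\tau+\frac1{\tau^2}\int\chi Ge^{\tau z_\tau}
=\int\chi\Big(\alpha+\frac q\tau\Big)\theta_\tau-\frac1\tau\int A\nabla z_\tau\cdot\nabla\chi .\tag{10}
$$
Use (10) with $\chi^2$ in place of $\chi$ and absorb the last term by Cauchy–Schwarz. This shows that $\nabla z_\tau$ is bounded in $L^2_{\rm loc}$, and then that
$$
\int\chi^2A\nabla z_\tau\cdot\nabla z_\tau+\frac1{\tau^2}\int\chi^2Ge^{\tau z_\tau}\le\int\chi^2\alpha+O(\tau^{-1}).\tag{11}
$$

Put $\rho_N=\min(\rho,N)$ and $W=e^{(\tau-1)\rho}v$. By Lemma 3, $W$ is bounded in $L^2$. Since $v+e^{-N\tau}\le e^{-(\tau-1)\rho_N}(1+W)$, we have
$$
(1-\tau^{-1})\rho_N-\tau^{-1}W\le z_\tau\le N.\tag{12}
$$
So $z_\tau$ is bounded in $H^1_{\rm loc}$. Every sequence $\tau\to\infty$ has a subsequence along which $z_\tau$ converges weakly in $H^1_{\rm loc}$, strongly in $L^2_{\rm loc}$, and a.e. Call the limit $z$. By (12), $\rho_N\le z\le N$.

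By (11) and lower semicontinuity, $\int\chi^2A\nabla z\cdot\nabla z\le\int\chi^2\alpha$ for all $\chi$. Hence $A\nabla z\cdot\nabla z\le\alpha$ a.e., and $z$ has an admissible representative.

By (11) and Fatou's lemma, $z\le0$ a.e. on $\{G>0\}$. By continuity, $z\le0$ on $K$. Lemma 1 gives $z\le\rho$. Thus $z=\rho_N$, and the whole family converges.

(a) We have $\theta_\tau=1-e^{-\tau(N-z_\tau)}$, and $z_\tau\to\rho$ in measure on the bounded set $\{\rho<N\}$. Also, $v<e^{-N\tau}$ is equivalent to $\theta_\tau<1/2$.

(b) The first bound follows from (a). For the second, (9) gives $|\nabla v|\ge e^{-N\tau}|\nabla z_\tau|$. By weak convergence and Lemma 1,
$$\liminf_{\tau\to\infty}\int_E|\nabla z_\tau|^2\ge\int_E|\nabla\rho|^2>0.$$

(c) By (10) and (a), $A\nabla z_\tau\cdot\nabla z_\tau\to\alpha$ in distributions on $\{0<\rho<N\}$. It therefore suffices to bound $\nabla z_\tau$ in $L^p_{\rm loc}(\mathbb R^n\setminus K)$ for some $p>2$.

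Suppose $B(x,9/\tau)$ misses $K$. Then $\tilde v(y)=v(x+y/\tau)$ is a nonnegative solution of $\operatorname{div}(\tilde A\nabla\tilde v)=\tilde c\,\tilde v$ in $B_9$. Here $\tilde A$ has ellipticity constant $\Lambda$, and $0\le\tilde c\le2\Lambda$. For such solutions, Meyers' interior estimate [15] and Harnack's inequality [16, Theorem 8.20] give, respectively,
$$
\|\nabla\tilde v\|_{L^p(B_1)}\le C\sup_{B_2}\tilde v,\qquad\sup_{B_2}\tilde v\le C\inf_{B_2}\tilde v,
$$
with $p>2$ and $C$ depending only on $n$ and $\Lambda$. Hence $\int_{B(x,1/\tau)}|\nabla z_\tau|^p\le C\tau^{-n}$. For large $\tau$, a compact subset of $\mathbb R^n\setminus K$ is covered by $O(\tau^n)$ such balls, which gives the bound. ∎

## 5. Proof of Theorem 1

**(i)** If $S=\emptyset$, then $u=u_0$ and the claim follows from (6). Otherwise, Lemma 4 gives
$$
J^g=O(e^{-2\ell\tau})\quad\text{for all }g\in L^2\text{ vanishing outside }K.\tag{13}
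$$
By Lemma 2, $r^g=0$ on $[0,2\ell]$ for all these $g$. This is the first assertion. Then (6) gives $J=O(\tau^{-1}e^{-2\ell\tau})$, so $e^{\tau T}I=O(\tau^{-1})$ for $T\le2\ell$.

**(ii)** *Step 1: removing the distant part of the obstacle.* The compact sets $S\cap\{\rho\le\ell+\delta\}$ decrease to $\Gamma$ as $\delta\downarrow0$, and (H) holds trivially a.e. outside $S$. So for some $\delta>0$, (H) holds a.e. on $U=\{\rho<\ell+\delta\}$.

Let $\mathfrak m_1$ equal $\mathfrak m$ on $U$ and $\mathfrak m_0$ elsewhere. Put $J_1=\int F(R_1F-v_0)$. The function
$$
\phi=\min(\rho,\ell)+\Lambda^{-2}(\rho-\ell)_+
$$
is admissible for $\mathfrak m_1$. Indeed, $\mathfrak m_1=\mathfrak m_0$ a.e. on $\{\rho<\ell\}$, and $|\nabla\phi|\le\Lambda^{-1}$ a.e. elsewhere. By Lemma 1, $d_{\mathfrak m_1}(K,\cdot)\ge\ell':=\ell+\Lambda^{-2}\delta$ outside $U$. Lemma 4, applied to $\mathfrak m_1$ and $\mathfrak m$, gives
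$$
J-J_1=O(e^{-2\ell'\tau}).\tag{14}
$$

*Step 2: monotonicity.* Put $P=Q_1-Q_0$. Condition (H) implies $\sigma k\ge|k|-2C_0|h|$. So for $\tau\ge2C_0+2$ and all $\psi\in H^1$,
$$
\sigma P[\psi]\ge\int_U\sigma a\nabla\psi\cdot\nabla\psi+(|h|+|k|)\psi^2\ge0.\tag{15}
$$
Let $w=R_1F-v_0$. Then $Q_1(w,\psi)=-P(v_0,\psi)$ for all $\psi$. With (8), this gives
$$
J_1=-P(v_0,v_0+w)=-P[v_0]+Q_1[w].\tag{16}
$$
If $\sigma=-1$, it follows that $J_1\ge-P[v_0]$.

If $\sigma=1$, then $0\le P\le(1-\kappa)Q_1$ by (5). Cauchy–Schwarz for $P$ gives
$$Q_1[w]=-P(v_0,w)\le P[v_0]^{1/2}\big((1-\kappa)Q_1[w]\big)^{1/2},$$
so $Q_1[w]\le(1-\kappa)P[v_0]$. In both cases,
$$
-\sigma J_1\ge\kappa\,\sigma P[v_0].\tag{17}
$$

*Step 3: the lower bound.* Let $\ell<N<\ell'$. The open set $\{0<\rho<N\}\subset U$ meets $S$. By (H), it contains a set $E$ of positive measure such that either $|h|+|k|\ge c$ on $E$, or $\sigma a\ge c\,\mathrm{Id}$ on $E$.

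Lemma 5(b), (15) and (17) give $-\sigma J_1\ge ce^{-2N\tau}$ for large $\tau$. By (13) and (14),
$$
c_Ne^{-2N\tau}\le-\sigma J\le Ce^{-2\ell\tau}\qquad\text{for large }\tau .
$$
Since $N$ can be arbitrarily close to $\ell$, the conclusions follow from (6) and Lemma 2. ∎

## 6. Proof of Theorem 2

The first-order dependence of the data on $s$ can cancel. We show that the data are convex in $s$, and that the second-order term has the full exponential size whatever the signs of the contrast.

Write $Q_s=Q_0+sP$, where
$$
P(\phi,\psi)=\int bA_0\nabla\phi\cdot\nabla\psi+(\tau^2h+\tau k)\phi\psi .
$$
Put $J_s=\int F(R_sF-v_0)$. The set $\Sigma\cup\{0\}$ is an interval. Fix a compact subinterval $\Sigma'$. One $\Lambda$ serves for $\mathfrak m_0$ and all $\mathfrak m_s$ with $s\in\Sigma'$.

*Step 1: convexity.* Give $H^1$ the inner product $Q_0$. Let $X$ be the bounded self-adjoint operator with $P(\phi,\psi)=Q_0(X\phi,\psi)$. By (5), $\kappa\le1+sX\le\kappa^{-1}$ for $s\in\Sigma'$. Also $R_sF=(1+sX)^{-1}v_0$. Therefore
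$$
J_s=Q_0(v_0,R_sF-v_0)=-s\,Q_0\big(Xv_0,(1+sX)^{-1}v_0\big).
$$
Let $s<s'$ be nonzero elements of $\Sigma'$. The resolvent identity and the spectral theorem give
$$
\frac{J_{s'}}{s'}-\frac{J_s}{s}=(s'-s)\,Q_0\big(Xv_0,(1+sX)^{-1}(1+s'X)^{-1}Xv_0\big)\ge\kappa^2(s'-s)\,Q_0[Xv_0].\tag{18}
$$

*Step 2: a lower bound for $Q_0[Xv_0]$.* Fix $N>\ell$. Take $z_\tau$ and $\theta_\tau$ from Lemma 5, applied to $\mathfrak m_0$ and $G=F$. The open set $\Omega=\{0<\rho<N\}$ contains $\Gamma$.

For $\chi\in C_c^\infty(\Omega)$, put $\psi=\chi e^{\tau z_\tau}$. By (9), the bound $z_\tau\le N$, and the local $L^2$ bound on $\nabla z_\tau$,
$$
Q_0[\psi]\le C\tau^2e^{2N\tau}.
$$
Again by (9),
$$
P(v_0,\psi)=\tau^2\int\chi\big(h\theta_\tau-bA_0\nabla z_\tau\cdot\nabla z_\tau\big)+\tau\int\big(\chi k\theta_\tau-bA_0\nabla z_\tau\cdot\nabla\chi\big).
$$
There are two cases.

- Suppose $\operatorname{supp}(h-b\alpha_0)$ meets $\Gamma$. Choose $\chi$ with $\int\chi(h-b\alpha_0)\ne0$. By Lemma 5(a) and (c), $\tau^{-2}P(v_0,\psi)$ converges to this nonzero number.
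- Otherwise $b=0$, and $h=0$ a.e. on an open set $\Omega'$ with $\Gamma\subset\Omega'\subset\Omega$. Since $\Omega'$ meets $S$, we can choose $\chi\in C_c^\infty(\Omega')$ with $\int\chi k\ne0$. By Lemma 5(a), $\tau^{-1}P(v_0,\psi)\to\int\chi k$.

In both cases $|P(v_0,\psi)|\ge c\tau$ for large $\tau$. By Cauchy–Schwarz,
$$Q_0[Xv_0]\ge \frac{P(v_0,\psi)^2}{Q_0[\psi]}\ge ce^{-2N\tau}.$$
With (18), we obtain $c_N>0$ and $\tau_N$ such that, for all nonzero $s<s'$ in $\Sigma'$,
$$
\frac{J_{s'}(\tau)}{s'}-\frac{J_s(\tau)}{s}\ge c_N(s'-s)e^{-2N\tau}\qquad(\tau\ge\tau_N).\tag{19}
$$

*Step 3: conclusions.* Since $N>\ell$ is arbitrary, (19) and (13) prove (a) with $J$ in place of $I$. Consequently, two distinct values of $s$ cannot both satisfy $\limsup(2\tau)^{-1}\log|J_s|<-\ell$. With Lemma 2, this proves (b) for $J$.

For (c), take $\Sigma'\subset\Sigma$, fix $\eta>0$, and for integers $j\ge2$ put
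$$
E_j=\{s\in\Sigma':|J_s(j)|\le e^{-2(\ell+2\eta)j}\}.
$$
By (19) with $N=\ell+\eta$, we have $\operatorname{diam}E_j\le Ce^{-2\eta j}$ for large $j$. So $\sum_j(\operatorname{diam}E_j)^\varepsilon<\infty$ for every $\varepsilon>0$. The set of points lying in infinitely many $E_j$ therefore has Hausdorff dimension zero.

Take the union of these sets over a sequence $\eta\to0$ and countably many intervals $\Sigma'$ covering $\Sigma$. Outside this union, $\liminf_j(2j)^{-1}\log|J_s(j)|\ge-\ell$. With (13), this proves (c) for $J$.

Finally, (6) transfers all three statements to $I_s$ for every $T>2\ell$. ∎

## 7. Proof of Theorem 3

Put $(\mathfrak m_-,\mathfrak m_+)=(\mathfrak m_0,\mathfrak m)$ if $\sigma=1$, and $(\mathfrak m_-,\mathfrak m_+)=(\mathfrak m,\mathfrak m_0)$ if $\sigma=-1$. Then $d_*=d_{\mathfrak m_-}\le d_{\mathfrak m_+}$. By (8),
$$
-\sigma J^g=\int\sigma(\tau^2h+\tau k)\,(R_-F)(R_+g).\tag{20}
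$$
Here $R_-F\ge0$ and $R_+g\ge0$, and $\sigma(\tau^2h+\tau k)\ge|h|+|k|$ for large $\tau$. Define
$$\rho_-=d_{\mathfrak m_-}(K,\cdot),\qquad\rho_+=d_{\mathfrak m_+}(K',\cdot),\qquad L'=\min_S(\rho_-+\rho_+).$$
Lemma 3 and Cauchy–Schwarz give $|J^g|\le Ce^{-L'\tau}$.

Let $x_0\in S$ attain $L'$. Fix $\eta>0$ and put $N_\pm=\rho_\pm(x_0)+\eta$. The neighbourhood $\{\rho_-<N_-\}\cap\{\rho_+<N_+\}$ of $x_0$ contains a set $E$ of positive measure on which $|h|+|k|\ge c$. By Lemma 5(a), for large $\tau$ the bounds
$$R_-F\ge e^{-N_-\tau},\qquad R_+g\ge e^{-N_+\tau}$$
hold together on at least half of $E$. So (20) gives $-\sigma J^g\ge ce^{-(L'+2\eta)\tau}$. Hence $\tau^{-1}\log(-\sigma J^g)\to-L'$.

It remains to show that $L'=L$. We have $L'\ge L$ because $d_{\mathfrak m_+}\ge d_*$. For the converse, consider
$$\phi=\min(\rho_+,\ L'-\rho_-).$$
On $S$ we have $\phi=L'-\rho_-$, so $\nabla\phi=-\nabla\rho_-$ a.e. there. Outside $S$ the two media agree, and $\nabla\phi$ equals $\nabla\rho_+$ or $-\nabla\rho_-$ a.e. Thus $\phi$ is admissible for $\mathfrak m_-$.

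Since $\phi\le0$ on $K'$, Lemma 1 gives $\phi\le d_*(K',\cdot)$. On $S$ this reads $L'\le\rho_-+d_*(K',\cdot)$, so $L'\le L$. The theorem now follows from (6) and Lemma 2. ∎

## 8. The travel time in piecewise continuous media

Let $(\Omega_j)$ be a locally finite family of disjoint Lipschitz open sets whose closures cover $\mathbb R^n$. Suppose $(\alpha,A)$ agrees on $\Omega_j$ with a pair $(\alpha_j,A_j)$ that is continuous on $\overline{\Omega_j}$. Put
$$
\nu_j(x,\xi)=\big(\alpha_j(x)A_j(x)^{-1}\xi\cdot\xi\big)^{1/2},\qquad\nu(x,\xi)=\min\{\nu_j(x,\xi):x\in\overline{\Omega_j}\}.
$$

**Proposition 6.** *We have $d_{\mathfrak m}(x,y)=\inf_\gamma\int_0^1\nu(\gamma,\gamma')\,dt$, where $\gamma$ runs over Lipschitz paths from $y$ to $x$.*

*Proof.* Call the infimum $\tilde d(x,y)$. At a point of $\Omega_j$, the inequality $A\nabla\phi\cdot\nabla\phi\le\alpha$ is equivalent to $\nabla\phi\cdot\xi\le\nu_j(x,\xi)$ for all $\xi$. The function $\tilde d(\cdot,y)$ is Lipschitz. Comparison with short segments shows that it satisfies this inequality at its points of differentiability in $\Omega_j$. The interfaces are null sets, so it is admissible. Hence $\tilde d\le d_{\mathfrak m}$.

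Conversely, let $\phi$ be admissible and let $\gamma$ be a Lipschitz path. For almost every $t$, both $\gamma$ and $\phi\circ\gamma$ are differentiable at $t$, and $t$ is a density point of each set $\gamma^{-1}(\overline{\Omega_j})$ that contains it. Fix such $t$ and $j$, and put $x=\gamma(t)$ and $\xi=\gamma'(t)$.

By density, the segment $[x,x+\varepsilon\xi]$ lies within $o(\varepsilon)$ of $\overline{\Omega_j}$. Near a boundary point, $\Omega_j$ is a Lipschitz epigraph. So a translate of the segment by $o(\varepsilon)$ lies in $\Omega_j$. Mollifying $\phi$ shows that its increment along this translate is at most $\varepsilon\nu_j(x,\xi)+o(\varepsilon)$. Hence $(\phi\circ\gamma)'(t)\le\nu_j(x,\xi)$. Minimizing over $j$ and integrating in $t$ gives $d_{\mathfrak m}\le\tilde d$. ∎

For points in two different homogeneous half-spaces, this is the optical distance of [5, 6, 7]. Theorem 1 therefore extends their limit formula to any number of curved layers, with no assumption on caustics or total reflection.

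## 9. Sharpness

**Example 1: the exceptional amplitude can occur.** Let $f$ be even. Choose a ball $D$ such that $\overline D$, $-\overline D$ and $K$ are disjoint. Take $A_0=\mathrm{Id}$, $q_0=k=b=0$, and
$$\alpha_0=1+1_D,\qquad h=1_{-D}-1_D.$$
At $s=1$ the perturbed medium is the mirror image of the background, so $u(x,t)=u_0(-x,t)$. Since $F=f$ is even, $r^F\equiv0$. Thus the exception in Theorem 2(b) cannot be removed, and (H) cannot simply be omitted from Theorem 1.

**Example 2: semidefinite $a$ is not enough in (H).** Let $n\ge2$ and $\mathfrak m_0=(1,0,\mathrm{Id})$, and let $f$ be the indicator function of the unit ball. For a ball $D$ away from $K$, take $h=k=0$ and
$$a=1_D\big(\mathrm{Id}-|x|^{-2}x\otimes x\big)\ge0.$$
Since $u_0$ is radial, $a\nabla u_0=0$. Hence $u=u_0$ everywhere.

**Example 3: there is no rate of convergence in (4).** For the special backgrounds of [5, 6, 7], the error in (4) is $O(\tau^{-1}\log\tau)$. No rate holds in the class of [1].

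*Claim. Let $\omega(\tau)>0$ tend to zero. Take $n=1$, $A=A_0=1$, $q=q_0=0$, $f=1_{(-1,0)}$, $h=1_{(1,2)}$ and $T=4$. There are a measurable $\alpha_0$ with values in $\{1,4\}$ and a sequence $\tau_j\to\infty$ such that $\ell=3/2$ and, for large $j$,*
$$
\frac1{2\tau_j}\log|I(\tau_j,T)|\le-\ell-\omega(\tau_j).
$$

*Proof.* For $j\ge1$, choose $\tau_j\ge4^j$ with $\omega(\tau_j)\le4^{-j}$. Divide $\Delta_j=(2^{-j},2^{1-j})$ into an even number of equal cells of length at most $\tau_j^{-2}/2$. Let $\alpha_0$ alternate between $1$ and $4$ on these cells, and put $\alpha_0=1$ outside $(0,1)$. Then $\ell=\int_0^1\sqrt{\alpha_0}=3/2$.

Fix $j$ and put $\tau=\tau_j$. Let $\beta$ equal $5/2$ on $\Delta_j$ and $\alpha_0$ elsewhere. Then $\alpha_0-\beta=\Psi'$, where $\Psi$ has compact support and $|\Psi|\le\tau^{-2}$. Let $\phi(x)=(\tau-1)\int_0^x\sqrt\beta$ on $[0,1]$, extended by constants. Then
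$$\phi(1)=(\tau-1)(\ell+c_02^{-j}),\qquad c_0=\sqrt{5/2}-3/2\in(0,1).$$
Put $W=e^\phi v_0$. We have $\tau^2\beta-\phi'^2\ge\tau$, and integration by parts gives
$$\tau^2\Big|\int\Psi'W^2\Big|\le\|W\|_2^2+\|W'\|_2^2.$$
So (7) yields $(\tau-1)\|W\|_2\le1$. Identities (16) and (17), applied with $\mathfrak m_1=\mathfrak m$, give
$$0\le-J\le\tau^2\int_1^2v_0^2\le4e^{-2\phi(1)}.$$
By (6), $|I(\tau_j,4)|\le Ce^{-2\tau_j(\ell+c_02^{-j})}$ with $C$ independent of $j$. The claim follows because $\tau_j^{-1}$ and $\omega(\tau_j)$ are at most $4^{-j}$. ∎

## References

1. M. Ikehata, On finding an obstacle embedded in the rough background medium via the enclosure method in the time domain, *Inverse Problems* 31 (2015), 085011; arXiv:1504.06925.
2. M. Ikehata, The enclosure method for inverse obstacle scattering problems with dynamical data over a finite time interval: II, *Inverse Problems* 28 (2012), 045010.
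3. M. Ikehata, The enclosure method for inverse obstacle scattering problems with dynamical data over a finite time interval: III. Sound-soft obstacle and bistatic data, arXiv:1302.2389.
4. M. Ikehata, Extracting discontinuity using the probe and enclosure methods, arXiv:2006.12728.
5. M. Ikehata and M. Kawashita, On finding a buried obstacle in a layered medium via the time domain enclosure method, arXiv:1706.07543.
6. M. Ikehata, M. Kawashita and W. Kawashita, A study on finding a buried obstacle in a layered medium having the influence of the total reflection phenomena via the time domain enclosure method, arXiv:1807.02318.
7. M. Kawashita and W. Kawashita, The shortest lengths and the enclosure method for time dependent problems, arXiv:2310.11720.
8. M. Kawashita and W. Kawashita, Asymptotic behavior of the indicator function in the inverse problem of the wave equation for media with multiple types of cavities, arXiv:2402.13012.
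9. S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations*, Princeton University Press, 1982.
10. S. R. S. Varadhan, On the behavior of the fundamental solution of the heat equation with variable coefficients, *Comm. Pure Appl. Math.* 20 (1967), 431–455.
11. J. R. Norris, Heat kernel asymptotics and the distance function in Lipschitz Riemannian manifolds, *Acta Math.* 179 (1997), 79–103.
12. J. A. Ramírez, Short-time asymptotics in Dirichlet spaces, *Comm. Pure Appl. Math.* 54 (2001), 259–293.
13. M. Hino and J. A. Ramírez, Small-time Gaussian behavior of symmetric diffusion semigroups, *Ann. Probab.* 31 (2003), 1254–1295.
14. R. Dautray and J.-L. Lions, *Mathematical Analysis and Numerical Methods for Science and Technology*, Vol. 5, Springer, 1992.
15. N. G. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, *Ann. Scuola Norm. Sup. Pisa* (3) 17 (1963), 189–206.
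16. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
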